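\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,bm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\hv}{h^{\vee}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Det}{Det}
\newcommand\norder[1]{\vcentcolon\mathrel{#1}\vcentcolon}

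\begin{document}

\title[The TUY/WZW connection on the ring of theta functions]{The TUY/WZW connection as a differential operator on the ring of theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Mukhopadhyay and Wentworth proved that the identification of conformal blocks with nonabelian theta functions for parabolic $G$-bundles carries the Tsuchiya-Ueno-Yamada connection to the parabolic Hitchin connection. Here, a short proof is given. After rescaling, the Tsuchiya-Ueno-Yamada connections at all multiples of a given level form one second order differential operator on the ring of theta functions. Its localization is a heat operator, which by uniqueness is Hitchin's. As an application, we recover the formula for the parabolic Hitchin symbol on which the original proof was based.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

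Let $G$ be a simple, simply connected, complex algebraic group with Lie algebra $\g$ and dual Coxeter number $\hv$. The Wess-Zumino-Witten model attaches a finite dimensional space of conformal blocks to a smooth $n$-pointed curve, a level $\ell\geq 1$, and dominant weights $\vec\lambda=(\lambda_1,\dots,\lambda_n)$ of level $\ell$. Tsuchiya-Ueno-Yamada \cite{TUY} and Tsuchimoto \cite{Tsuchimoto} showed that in a family of curves these spaces form a vector bundle $\mathbb V^\dagger_{\vec\lambda}(\g,\ell)$, on which the Sugawara construction defines a flat projective connection. This is the \emph{WZW/TUY connection}.

The same spaces occur in the geometry of bundles on curves. The ratio $\vec\lambda/\ell$ determines parabolic weights $\bm\tau$, a moduli space of parabolic $G$-bundles, and an ample line bundle on it. The latter is a power $\Det^{\otimes a}_{par,\phi}(\bm\tau)$ of the parabolic determinant of cohomology associated to a representation $\phi$ of $G$. Its sections are the nonabelian theta functions, and uniformization identifies them with conformal blocks \cite{BL, Faltings, KNR, LS, Pauly}; see Appendix \ref{sec:unif}.

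Theta functions have a projective connection of their own, defined by a heat operator. Without parabolic structure it is due to Hitchin \cite{Hitchin}, who built on work of Welters \cite{Welters}. An algebraic framework for it was developed by van Geemen-de Jong \cite{vGdJ} and Baier-Bolognesi-Martens-Pauly \cite{BBMP}. Laszlo \cite{Laszlo} proved that Hitchin's connection is the WZW/TUY connection. Biswas-Mukhopadhyay-Wentworth constructed the \emph{parabolic Hitchin connection} in \cite{BMW1} (see also Ouaras \cite{Ouaras} for vector bundles), and they extended Laszlo's theorem in \cite[Thm.\ 1.1]{BMW2}. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\sc Main Theorem}]\label{thm:main}
Consider a family of smooth $n$-pointed curves over $S$, with relative moduli space $\pi: M^{par,rs}_{G,\bm\tau}\to S$ of regularly stable parabolic $G$-bundles. Then the uniformization isomorphism
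$$\mathbb P\,\mathbb V^\dagger_{\vec\lambda}(\g,\ell)\ \xrightarrow{\ \sim\ }\ \mathbb P\,\pi_*\Det^{\otimes a}_{par,\phi}(\bm\tau)$$
takes the WZW/TUY connection to the parabolic Hitchin connection.
\end{theorem}

We impose no condition on the genus, the group, the flag types or the level beyond those under which the objects in the statement are constructed.

The idea is to treat all the pairs $(k\vec\lambda,k\ell)$, $k\geq 0$, together. Their conformal blocks form a graded algebra $A$, which is the section ring of the moduli space. Let $P$ act on $A_k$ as $k\ell+\hv$ times the WZW/TUY covariant derivative. The algebra $A$ lies in a larger algebra on which the affine Lie algebra acts by derivations, and $P$ is quadratic in derivations there. The individual derivations do not preserve $A$, but $P$ does. Having order at most two is an identity between commutators, so it passes to $A$. Differential operators extend to rings of fractions, and therefore $P$ acts on \emph{local} sections over the moduli space. The result is a heat operator that induces the WZW/TUY connection by construction, and it remains only to note that heat operators are unique.

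Let us compare this with earlier work. The proof in \cite{BMW2} has three parts:
\begin{enumerate}
\item following \cite{Laszlo}, the Sugawara operators are realized on affine flag varieties and moved to the moduli space through an \'etale quasi-section of the uniformization map;
\item their symbol is computed by residues;
\item the parabolic Hitchin symbol is brought into the same form. This is the central step. It uses Galois covers of the curve and the theorem \cite[Thm.\ 4.1]{BMW1} that a certain cup product with a line bundle depends only on its level.
\end{enumerate}
Our proof replaces (1) by the commutative algebra above, and has no counterpart of (2) or (3). Ben-Zvi-Frenkel \cite{BZF} obtain heat operators from the Sugawara construction in another way, by Harish-Chandra localization of vertex algebras. In genus zero, Andersen-Henke \cite{AH} compare the Knizhnik-Zamolodchikov connection with a differential geometric Hitchin connection, and they too vary the power of the line bundle. The algebra $A$ was studied by Manon \cite{Manon} and Belkale-Gibney \cite{BG}. The uniqueness of heat operators is standard (cf.\ \cite{vGdJ, BBMP} and \cite[Rem.\ 4.5]{BMW2}). What we have not found in the literature is the construction of the heat operator from the ring $A$.

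From earlier papers we take the constructions of the three objects named in Theorem \ref{thm:main}, and we do not repeat them. In particular, the definition of the parabolic Hitchin connection contains the inverse of a coboundary map $\mu_L$, so the invertibility of $\mu_L$ is part of the setting, as it is in \cite{BMW2}.

\medskip
\paragraph{\bf Application}
Since the heat operators on all powers of the line bundle come from a single operator, their symbols are proportional. Comparing two powers gives the outcome of step (3), namely \cite[Prop.\ 5.6]{BMW2}; see Corollary \ref{cor:symbol}. The underlying identities are proved with no assumption on $\mu_L$. They show that the invertibility of $\mu_L$ only shortens the proof and does not conceal step (3); see Remark \ref{rem:nomu}.

\medskip
The paper is organized as follows. Section \ref{sec:blocks} introduces the algebra $A$, and Section \ref{sec:sugawara} shows that $P$ has order at most two. Section \ref{sec:heat} passes from operators on a section ring to heat operators. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the application is in Section \ref{sec:symbol}. Appendix \ref{sec:unif} states what is needed about moduli spaces and uniformization.

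\section{Conformal Blocks}\label{sec:blocks}

Let $\cC\to S$ be a family of smooth projective curves with disjoint sections $p_1,\dots,p_n$, where $n\geq1$, and put $D=\sum_i p_i(S)$. The objects in Theorem \ref{thm:main} are locally pulled back from a versal family, and the assertion is local on $S$. We therefore assume that the family is versal, that $S=\operatorname{Spec}B$ is smooth and affine, and that formal coordinates $\xi_i$ along the $p_i$ have been chosen. The scheme $\cC'=\cC\setminus D$ is then affine. We shrink $S$ further when convenient.

\subsection{Integrable modules}

Let $\kappa$ be the invariant form on $\g$ for which the highest root $\theta_\g$ has square length $2$. Let $\widehat\g_n$ be the central extension of $\bigoplus_{i}\g\otimes\CC((\xi_i))$ with cocycle $\sum_i\kappa(X,Y)\Res_{\xi_i=0}(g\,df)$ on $X\otimes f$ and $Y\otimes g$. We call $X_i(j)=X\otimes\xi_i^j$ a \emph{mode of index} $j$.

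Let $\cH_1=\cH_{\lambda_1}\otimes\dots\otimes\cH_{\lambda_n}$ be the irreducible integrable $\widehat\g_n$-module of level $\ell$ and highest weight $\vec\lambda$, with highest weight vector $v$. For $k\geq 0$, let
$$\cH_k\ \subset\ \cH_1^{\otimes k}$$
be the submodule generated by $v^{\otimes k}$. Integrable highest weight modules are irreducible \cite[Cor.\ 10.4]{Kac}, so $\cH_k$ is the irreducible module of level $k\ell$ and highest weight $k\vec\lambda$. It consists of symmetric tensors, and $\cH_{j+k}\subset\cH_j\otimes\cH_k$. Each vector in $\cH_k$ is killed by all modes of sufficiently large index.

\subsection{The algebra of conformal blocks}

As in \cite[Sec.\ 2]{Manon}, set
$$R=\bigoplus_{k\geq0}R_k,\qquad R_k=\Hom_\CC(\cH_k,B)=\Hom_B(\cH_k\otimes B,B).$$
The product of $\Psi\in R_j$ and $\Phi\in R_k$ is the restriction of $\Psi\otimes\Phi$ to $\cH_{j+k}$. This makes $R$ a commutative graded $B$-algebra. A Lie algebra acts on a tensor product by the Leibniz rule. Hence for every $x\in\bigoplus_i\g\otimes B((\xi_i))$, the map
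$$\delta_x:R\longrightarrow R,\qquad \delta_x\Psi=\Psi\circ x,$$
is a $B$-linear derivation. Laurent expansion lets us take $x\in\g\otimes\cO(\cC')$.

\begin{definition}
The \emph{algebra of conformal blocks} is the graded subalgebra
$$A=\{\Psi\in R\ \mid\ \delta_x\Psi=0\ \text{ for all } x\in\g\otimes\cO(\cC')\}.$$
\end{definition}

By the definition of conformal blocks in \cite{TUY}, we have $A_k=H^0(S,\mathbb V^\dagger_{k\vec\lambda}(\g,k\ell))$ for $k\geq 1$. Also, $A_0=B$.

\section{The Sugawara construction at all levels}\label{sec:sugawara}

\subsection{The WZW/TUY connection}\label{sec:tuy}

Fix a vector field $\partial$ on $S$, and put
$$c_k=k\ell+\hv .$$
Since $\cC'$ is affine and smooth over $S$, we can lift $\partial$ to a vector field $\widetilde\partial$ on $\cC'$. Its expansion along $p_i$ has the form
\begin{equation}\label{eqn:lift}
\widetilde\partial=\partial+l_i,\qquad l_i=\sum_{m\geq -m_0}l_{i,m}\,\xi_i^{m+1}\frac{d}{d\xi_i},\qquad l_{i,m}\in B,
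\end{equation}
where $\partial$ acts on the coefficients of a series in $B((\xi_i))$. Let $\{J^\alpha\}$ be an orthonormal basis of $\g$. The Sugawara operator, without its usual denominator, is
\begin{equation}\label{eqn:Q}
Q=\frac12\sum_{i,m,j,\alpha}l_{i,m}\norder{J^\alpha_i(j)\,J^\alpha_i(m-j)}\ =\ \sum_\nu b_\nu\,x_\nu y_\nu .
\end{equation}
The second sum just enumerates the terms of the first: $b_\nu\in B$, and $x_\nu$, $y_\nu$ are modes, with the one of larger index on the right. As $m$ is bounded below, only finitely many $y_\nu$ have index below a given bound. Thus every vector of every $\cH_k$ is killed by all but finitely many $y_\nu$, and $Q$ acts on $\cH_k\otimes B$. Note that the expression \eqref{eqn:Q} does not depend on $k$.

Up to the addition of a function on $S$, the WZW/TUY covariant derivative along $\partial$ is
\begin{equation}\label{eqn:tuy}
\nabla_\partial\Psi=\partial\circ\Psi+\frac1{c_k}\,\Psi\circ Q,\qquad \Psi\in A_k\subset\Hom_\CC(\cH_k,B);
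\end{equation}
see \cite[Sec.\ 5]{TUY} and \cite{Tsuchimoto}. We recall why it preserves $A_k$. The Sugawara relation \cite[Sec.\ 12.8]{Kac} reads $[Q,X\otimes f]=-c_k\,X\otimes l_i(f)$ on $\cH_k\otimes B$, for $f\in B((\xi_i))$. Hence
$$[\partial-c_k^{-1}Q,\ X\otimes f]=X\otimes\widetilde\partial f\qquad\text{for } f\in\cO(\cC').$$
So $\partial-c_k^{-1}Q$ acts on the coinvariants of $\g\otimes\cO(\cC')$, and \eqref{eqn:tuy} is the dual operator.

\subsection{A differential operator of order two}

A $\CC$-linear endomorphism $P$ of a commutative algebra is a \emph{differential operator of order at most two} if $[[[P,s],s'],s'']=0$ for all elements $s,s',s''$, acting by multiplication \cite[Sec.\ 16.8]{EGA}.

\begin{proposition}\label{prop:order}
Let $P:A\to A$ be equal to $c_k\nabla_\partial$ on $A_k$. Then $P$ is a differential operator of order at most two, and
\begin{equation}\label{eqn:leibniz}
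[P,b]=c_k\,\partial(b)\quad\text{on } A_k,\qquad\text{for all } b\in B.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eqn:leibniz} is the Leibniz rule for $\nabla_\partial$. Let $E$ be the derivation of $R$ equal to $k$ on $R_k$, and write $\partial$ also for the derivation $\Psi\mapsto\partial\circ\Psi$. By \eqref{eqn:Q} and \eqref{eqn:tuy}, $P$ is the restriction to $A$ of the operator
$$\widetilde P=(\ell E+\hv)\,\partial+\sum_\nu b_\nu\,\delta_{y_\nu}\delta_{x_\nu}$$
on $R$. The sum becomes finite on evaluation at any vector. Such sums may be multiplied term by term by an element of $R$, because a vector of $\cH_{j+k}$ is a finite sum of pure tensors in $\cH_j\otimes\cH_k$.

For any two derivations $\delta$, $\delta'$ we have
$$[[\delta,s],s']=0,\qquad [[\delta\delta',s],s']=\delta s\cdot\delta's'+\delta's\cdot\delta s'.$$
It follows that $[[\widetilde P,s],s']$ is multiplication by the element
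\begin{equation}\label{eqn:bracket}
\{s,s'\}=\ell\,(Es\cdot\partial s'+\partial s\cdot Es')+\sum_\nu b_\nu\,(\delta_{x_\nu}s\cdot\delta_{y_\nu}s'+\delta_{y_\nu}s\cdot\delta_{x_\nu}s')
\end{equation}
of $R$. So the triple commutators vanish on $R$, and in particular on $A$.
\end{proof}

\section{Heat operators via section rings}\label{sec:heat}

In this section $\pi:M\to S=\operatorname{Spec}B$ is any smooth surjective morphism of smooth varieties, $L$ is a line bundle on $M$, and $\partial$ is a vector field on $S$.

\subsection{Heat operators and their uniqueness}

Let $\cD^{\leq i}_M(L)$ be the sheaf of differential operators on $L$ of order at most $i$, and let $\cD^{\leq i}_{M/S}(L)$ be the subsheaf of those that commute with $B$.

\begin{definition}[{\cite[Sec.\ 2.3]{vGdJ}}]
A \emph{heat operator on $L$ over $\partial$} is a global section $\DD$ of $\cD^{\leq1}_M(L)+\cD^{\leq2}_{M/S}(L)$ such that $[\DD,b]=\partial(b)$ for all $b\in B$. Its \emph{symbol} $\sigma(\DD)\in H^0(M,\Sym^2\cT_{M/S})$ is given by $\sigma(\DD)(df,dg)=[[\DD,f],g]$.
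\end{definition}

Any global section $\DD$ of $\cD_M^{\leq 2}(L)$ with $[\DD,b]=\partial(b)$ for all $b\in B$ is a heat operator. Indeed, locally on $M$ there is a first order operator $\DD'$ whose symbol lifts $\partial$, and $\DD-\DD'$ commutes with $B$.

The symbol sequences
\begin{gather*}
0\longrightarrow\cO_M\longrightarrow\cD^{\leq1}_{M/S}(L)\longrightarrow\cT_{M/S}\longrightarrow0,\\
0\longrightarrow\cT_{M/S}\longrightarrow\cD^{\leq2}_{M/S}(L)/\cO_M\longrightarrow\Sym^2\cT_{M/S}\longrightarrow0
\end{gather*}
have coboundary maps $\cup[L]$ and $\mu_L$, respectively. Consider the conditions:
\begin{enumerate}
\item[(H1)] $\pi_*\cO_M=\cO_S$;
\item[(H2)] $\cup[L]:\pi_*\cT_{M/S}\to R^1\pi_*\cO_M$ is an isomorphism;
\item[(H3)] $\mu_L:\pi_*\Sym^2\cT_{M/S}\to R^1\pi_*\cT_{M/S}$ is an isomorphism.
\end{enumerate}

\begin{lemma}\label{lem:unique}
Let $\DD_1$ and $\DD_2$ be heat operators on $L$ over $\partial$.
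\begin{enumerate}
\item If {\rm (H3)} holds, they have the same symbol.
\item If they have the same symbol and {\rm (H1)}, {\rm (H2)} hold, then $\DD_1-\DD_2\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference is a global section of $\cD^{\leq2}_{M/S}(L)$, so its symbol lies in the kernel of $\mu_L$. This proves (1). If that symbol vanishes, the difference has order at most one, and its first order symbol lies in the kernel of $\cup[L]$. By (H2) the difference is a function on $M$, and by (H1) it lies in $B$.
\end{proof}

\subsection{Localization}

\begin{proposition}\label{prop:localize}
Suppose that $L$ is ample, and let $A=\bigoplus_{k\geq0}H^0(M,L^k)$. Let $P$ be a differential operator of order at most two on $A$ that preserves degrees and satisfies \eqref{eqn:leibniz}. Then for every $k\geq1$ there is a heat operator $\DD^{(k)}$ on $L^k$ over $\partial$ that acts on global sections as $P/c_k$.
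\end{proposition}

\begin{proof}
For $t\in A_d$ with $d>0$, let $M_t$ be the open set where $t\neq0$. Then $H^0(M_t,L^k)=A[t^{-1}]_k$ by \cite[II, Lem.\ 5.14]{Hartshorne}. Since $L$ is ample, the affine $M_t$ cover $M$.

The operator $P$ extends uniquely to an operator of order at most two on $A[t^{-1}]$. To see this, recall that such operators on $A$ are the $A$-linear maps $(A\otimes_\CC A)/I^3\to A$, where $I$ is the kernel of multiplication \cite[Sec.\ 16.8]{EGA}. The ring $(A\otimes_\CC A)/I^3$ commutes with localization: $1\otimes t-t\otimes1$ is nilpotent in it, so inverting $t\otimes 1$ also inverts $1\otimes t$.

After replacing $t$ by a power, a given element of $A[t^{-1}]_k$ can be written as $s/t$ with $s\in A_{k+d}$. The identity $[[[P,t],t],t](s/t)=0$ says that
\begin{equation}\label{eqn:fraction}
P\Bigl(\frac st\Bigr)=\frac{3\,P(s)}{t}-\frac{3\,P(ts)}{t^2}+\frac{P(t^2s)}{t^3}.
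\end{equation}
Thus $P$ preserves $A[t^{-1}]_k$, and it has order at most two there over the ring $A[t^{-1}]_0=\cO(M_t)$. For affine $M_t$, it is therefore a section of $\cD^{\leq2}_M(L^k)$ over $M_t$. By uniqueness of the extension, these sections agree on the overlaps $M_{tt'}$. They glue to a global operator, which acts on $A_k$ as the original $P$.

Finally, $c_k$ is an affine function of $k$. So for $b\in B$, equations \eqref{eqn:leibniz} and \eqref{eqn:fraction} give
$$[P,b]\Bigl(\frac st\Bigr)=(3c_{k+d}-3c_{k+2d}+c_{k+3d})\,\partial(b)\,\frac st=c_k\,\partial(b)\,\frac st .$$
Hence $\DD^{(k)}=P/c_k$ is a heat operator over $\partial$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $M=M^{par,rs}_{G,\bm\tau}$ and $L=\Det^{\otimes a}_{par,\phi}(\bm\tau)$, as in Appendix \ref{sec:unif}.

\subsection{The parabolic Hitchin connection}\label{sec:hitchin}

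We recall the definition given in \cite{BMW1}; see also \cite[Secs.\ 4 and 5.2]{BMW2}. Let $\cE\in M$ be a parabolic bundle on a fiber $C$ of $\cC$. The relative cotangent vectors at $\cE$ are the strongly parabolic Higgs fields. Two such fields $\varphi,\psi$ give a quadratic differential $\kappa(\varphi,\psi)\in H^0(C,K_C^2(D))$. The Kodaira-Spencer class of $\partial$ in $H^1(C,T_C(-D))$ is represented by the vector fields $l_i$ of \eqref{eqn:lift}. Pairing the two defines $\rho:\cT_S\to\pi_*\Sym^2\cT_{M/S}$:
\begin{equation}\label{eqn:rho}
\rho(\partial)(\varphi,\psi)=\frac1\ell\sum_{i=1}^n\Res_{p_i}\langle l_i,\kappa(\varphi,\psi)\rangle .
\end{equation}
Signs and factors of $2$ in this formula depend on conventions. The normalization is fixed by the equation $KS_{M/S}+\cup[L]\circ\rho=0$, where $KS_{M/S}$ is the Kodaira-Spencer map of $\pi$. It plays no role in this section, and it is checked for \eqref{eqn:rho} in Corollary \ref{cor:symbol}.

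The \emph{parabolic Hitchin symbol} is
\begin{equation}\label{eqn:rhopar}
\rho_{par}=\Bigl(\operatorname{Id}+\mu_L^{-1}\circ\bigl(\cup\tfrac12[K_{M/S}]\bigr)\Bigr)\circ\rho .
\end{equation}
Conditions (H1)--(H3) belong to the construction in \cite{BMW1}. Condition (H3) gives \eqref{eqn:rhopar} its meaning. Conditions (H1) and (H2) are the hypotheses of the criterion of van Geemen-de Jong \cite[Sec.\ 2.3.7]{vGdJ}, which turns the equation $KS_{M/S}+\mu_L\circ\rho_{par}=0$ into a heat operator $\DD^{Hit}$ on $L$ over $\partial$ with symbol $\rho_{par}(\partial)$. The \emph{parabolic Hitchin connection} along $\partial$ is the action of $\DD^{Hit}$ on $\pi_*L$, taken modulo $\cO_S$.

\subsection{Proof of the Main Theorem}

By Corollary \ref{cor:ring}, uniformization identifies the algebra of conformal blocks with the section ring of the ample line bundle $L$. By Proposition \ref{prop:order}, the operator $P$ on this ring satisfies the hypotheses of Proposition \ref{prop:localize}. We obtain a heat operator $\DD^{(1)}$ on $L$ over $\partial$ that acts on $H^0(M,L)=A_1$ as $P/c_1=\nabla_\partial$.

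By Lemma \ref{lem:unique}, the difference $\DD^{(1)}-\DD^{Hit}$ is a function on $S$. As $\partial$ was arbitrary, the two projective connections are equal. \qed

\section{The parabolic Hitchin symbol}\label{sec:symbol}

This section is not needed for the proof above. We compute the symbols of the operators $\DD^{(k)}$ and deduce a formula for $\rho_{par}$. The first step is the residue calculation of \cite{Laszlo} and \cite[Sec.\ 6]{BMW2}, which can be read off from \eqref{eqn:bracket}.

\begin{proposition}\label{prop:symbol}
For every $k\geq1$, the symbol of $\DD^{(k)}$ is $(\ell/c_k)\,\rho(\partial)$.
\end{proposition}

\begin{proof}
Let $\cE\in M$ lie over $o\in S$, and let $\varphi,\psi$ be relative cotangent vectors at $\cE$. They are the relative differentials of functions $f=s/t$ and $g=s'/t$, where $s,s',t\in A_d$, the sections $s,s'$ vanish at $\cE$, and $t$ does not. On $A[t^{-1}]$ the double commutator $[[P,\cdot\,],\cdot\,]$ is a multiplication operator, and it is a derivation in each argument. Hence
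$$c_k\,\sigma(\DD^{(k)})(\varphi,\psi)=\bigl(\{s,s'\}/t^2\bigr)(\cE).$$

In the notation of Appendix \ref{sec:unif}, write $\cE=u([w],o)$ with $w\in\cH_1$. Then $\epsilon(\Psi)=\Psi(w^{\otimes j})(o)$, for $\Psi\in R_j$, defines a ring homomorphism $\epsilon:R\to\CC$. Scale $w$ so that $\epsilon(t)=1$. We must compute $\epsilon(\{s,s'\})$.

Since $\epsilon(s)=\epsilon(s')=0$, the terms of \eqref{eqn:bracket} containing $E$ contribute nothing. For a mode $x$ at $p_i$, the number $\epsilon(\delta_xs)$ is the derivative of $f\circ u$ along the tangent vector generated by $x$. The map $u$ uses loops as transition functions, so it sends this vector to the \v Cech class of $x$, up to a sign independent of $x$. By Serre duality, $\epsilon(\delta_xs)=\pm\Res_{p_i}\kappa(\varphi,x)$.

Expand $\varphi=\sum_j\varphi_{i,j}\,\xi_i^{-j-1}d\xi_i$ in the trivialization of $\cE$ away from $D$, and likewise $\psi$. For $x=J^\alpha_i(j)$, the residue just found is $\kappa(\varphi_{i,j},J^\alpha)$. Now \eqref{eqn:Q} and \eqref{eqn:bracket} give
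\[
\epsilon(\{s,s'\})=\sum_{i,m,j}l_{i,m}(o)\,\kappa(\varphi_{i,j},\psi_{i,m-j})=\sum_i\Res_{p_i}\langle l_i,\kappa(\varphi,\psi)\rangle .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:symbol}
The following identities hold independently of {\rm (H2)} and {\rm (H3)}:
\begin{equation}\label{eqn:identities}
\begin{gathered}
\cup[L]\circ\rho=-KS_{M/S},\\
\cup\tfrac12[K_{M/S}]\circ\rho=\frac{\hv}{\ell}\,KS_{M/S}=\mu_L\circ\Bigl(-\frac{\hv}{\ell+\hv}\,\rho\Bigr).
\end{gathered}
\end{equation}
Consequently, the symbol \eqref{eqn:rhopar} is $\rho_{par}=\dfrac{\ell}{\ell+\hv}\,\rho$.
\end{corollary}

\begin{proof}
Write $\DD^{(k)}$ locally as a first order operator plus a relative second order operator. On overlaps, the differences of the two summands cancel. They represent $KS_{M/S}(\partial)$ and $\mu_{L^k}(\sigma(\DD^{(k)}))$, so these classes add up to zero. For any smooth morphism and any line bundle, one has $\mu_{L^k}=\cup(k[L]-\frac12[K_{M/S}])$; see \cite[Sec.\ 3]{BBMP}. Proposition \ref{prop:symbol} therefore gives
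$$(k\ell+\hv)\,KS_{M/S}+\ell\,\Bigl(\cup\bigl(k[L]-\tfrac12[K_{M/S}]\bigr)\Bigr)\circ\rho=0\qquad\text{for all } k\geq1 .$$
The coefficient of $k$, the constant term, and the case $k=1$ yield the three equalities in \eqref{eqn:identities}. Substituting into \eqref{eqn:rhopar} gives the last assertion.
\end{proof}

\begin{remark}\label{rem:nomu}
By Proposition \ref{prop:symbol} and Corollary \ref{cor:symbol}, the operators $\DD^{(1)}$ and $\DD^{Hit}$ have the same symbol. So Theorem \ref{thm:main} also follows from part (2) of Lemma \ref{lem:unique} alone. In this version of the argument, (H3) serves only to make the notation $\mu_L^{-1}$ in \eqref{eqn:rhopar} unambiguous, since \eqref{eqn:identities} exhibits the required preimage. If the Hitchin connection is defined directly by the symbol $\ell\rho/(\ell+\hv)$, then both its existence and Theorem \ref{thm:main} follow without (H3).
\end{remark}

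\appendix

\section{Moduli spaces of parabolic bundles and uniformization}\label{sec:unif}

\subsection{The moduli space and its line bundle}

We keep the standing assumptions of \cite{BMW1, BMW2}. The weights $\tau_i$ correspond to $\lambda_i/\ell$ under $\kappa$, and they satisfy $\theta_\g(\tau_i)<1$. The orbifold curve they determine has genus at least $2$, and at least $3$ if $G=\mathsf{SL}_2$ (in \cite{BMW1}, also if $G=\mathsf{Sp}_4$). These assumptions enter only through the results recalled here and in Section \ref{sec:hitchin}.

Let $\mathcal Par_G(\bm\tau)\to S$ be the stack of quasi-parabolic $G$-bundles of type $\bm\tau$. Let $\cQ=\prod_iG(\CC((\xi_i)))/\mathcal P_{\tau_i}$ be the product of the corresponding affine flag varieties, realized in $\mathbb P(\cH_1)$ as the orbit of the line $[v]$. If $[w]\in\cQ$, then $w^{\otimes k}\in\cH_k$. Gluing the trivial bundle on $\cC'$ to trivial bundles on the formal discs defines the surjective uniformization map
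$$u:\cQ\times S\longrightarrow\mathcal Par_G(\bm\tau),$$
and $\cO(1)$ descends along $u$ to a line bundle $\mathscr L_{\vec\lambda}$ \cite{LS, BF}.

The moduli space $M=M^{par,rs}_{G,\bm\tau}$ is smooth over $S$. It is open in the moduli space of semistable parabolic bundles, which is projective over $S$ and polarized by the parabolic determinant of cohomology (see \cite{Pauly, TW} and \cite[App.\ A]{BMW1}). The exponent $a>0$ in Theorem \ref{thm:main} is the one for which the line bundle $L=\Det^{\otimes a}_{par,\phi}(\bm\tau)$ is the descent of $\mathscr L_{\vec\lambda}$ to $M$. This identification holds up to a line bundle from $S$, which we trivialize by shrinking $S$. Since $S$ is affine, $L$ is ample on $M$.

\subsection{Theta functions and conformal blocks}

The following is the theorem of Laszlo-Sorger \cite{LS}, in the relative form of \cite[Sec.\ 5]{Laszlo} and \cite[Thm.\ 1.7]{BF}. It is applied to the pairs $(k\vec\lambda,k\ell)$, which all determine the same $\bm\tau$. Sections on the stack and on $M$ agree because the complement of the regularly stable locus has codimension at least two \cite[App.\ C]{BMW1}.

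\begin{theorem}\label{thm:unif}
For every $k\geq0$ there is a $B$-linear isomorphism
$$A_k\ \xrightarrow{\ \sim\ }\ H^0(M,L^k)$$
that sends $\Psi$ to the unique section whose pullback by $u$, over the regularly stable locus, is the section $w\mapsto\Psi(w^{\otimes k})$ of $\cO(k)$.
\end{theorem}

For $k=1$, its projectivization is the isomorphism in Theorem \ref{thm:main}. The next consequence is well known; see \cite[Sec.\ 2]{Manon} and \cite[Thm.\ 9.2]{BG}.

\begin{corollary}\label{cor:ring}
The maps in Theorem \ref{thm:unif} form an isomorphism of graded $B$-algebras $A\cong\bigoplus_{k\geq0}H^0(M,L^k)$.
\end{corollary}

\begin{proof}
For $\Psi\in A_j$ and $\Phi\in A_k$, the definition of the product in $R$ gives $(\Psi\Phi)(w^{\otimes(j+k)})=\Psi(w^{\otimes j})\,\Phi(w^{\otimes k})$.
\end{proof}

\end{document}
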